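# Coupling beyond the pull-in limit in superconducting quantum electromechanical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The coupling between a superconducting qubit and a voltage-biased nanoresonator grows with the bias until the structure becomes unstable. Existing limits on this coupling assume parallel plates and tie it to the frequency of the coupled mode. This paper treats electrodes of any shape. We first prove a sum rule for deformable conductors in three dimensions: the coupling is bounded by the electrostatic softening summed over three polarizations of the motion. We then construct idealized electrodes that saturate the sum rule and divide the softening among the polarizations at will. For a flexural beam of length $L$ and width $w$, the limit is therefore set by the longitudinal sound frequency. With a static bias, the coupling of a clamped beam can exceed the parallel-plate optimum by a factor $0.48\,L/w$. The shift per phonon of a transmon can exceed the bound of Gely and Steele by a factor $0.23\,(L/w)^2$. In beam theory, for the given mode shape, the construction is optimal for pinned ends and reaches at least 89% of the optimum for clamped ends.

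**Keywords:** quantum electromechanical systems, nanomechanics, superconducting qubits, pull-in, Earnshaw's theorem

## 1. Introduction

This section begins with the history of the pull-in limit and the work closest to ours. It then sets up a model that makes no assumption about electrode shape, and closes with the known limits and the question they leave open. All results in this paper are analytical.

### 1.1 The Origins of the Pull-In Limit

A biased, movable electrode converts displacement into gate charge, which a Cooper-pair box (CPB) can detect [1]. This mechanism has coupled mechanical modes to charge qubits [2,3], transmons [4,5] and, recently, a megahertz fluxonium [6]. The same bias softens the mode and eventually collapses the gap.

LaHaye, Rouxinol, Hao, Shim and Irish [7] turned this observation into a rule of thumb for the largest coupling, $\lambda_{max}$. They noted that the fall in pull-in voltage can cancel or reverse the advantage of a long beam, and they left the optimization over geometries open. Gely and Steele [8] later solved the parallel-plate problem with softening included and derived an upper bound on the shift per phonon of a transmon. Pechal *et al.* [9] bounded the coupling over qubit circuits, taking the charge induced by the motion as given. Here we bound that charge.

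Two older lines of work supply ideas used below. In micromechanics, comb drives have no softening along their direction of travel but become unstable sideways [10,11]. Suitable electrodes can also stiffen a mode [12], or tune two polarizations in opposite directions [13]. In electrostatics, Earnshaw's argument adds the stiffnesses along three axes. Maxwell extended it to rigid conductors, and Allaire and Rauch gave rigorous proofs [14,15]. For rigid translations, our sum rule amounts to that argument applied with the junction open. To our knowledge, its extension to arbitrary mode profiles, its converse and the resulting coupling limit are new.

### 1.2 Model for a Qubit and an Arbitrary Electrostatic Transducer

Consider finitely many conductors, each held at a fixed potential or floating with a fixed charge. Two of them, the island and the reservoir, are joined by the Josephson junction. The remaining space is vacuum or dielectric, with $\epsilon(\mathbf r)\ge\epsilon_0$. Conductors may deform, while dielectrics stay fixed or translate rigidly. As is usual in capacitance-matrix models, leads and insulating supports are left out of the electrostatics.

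Let $V_J$ be the voltage across the junction. The potential minimizes

$$W=\min_\phi\left[\frac12\int\epsilon|\nabla\phi|^2\,d^3r-\mathcal Q(\phi)\right] \tag{1}$$

among functions that vanish at infinity, are constant on each conductor and have the prescribed voltages. The linear term $\mathcal Q$ accounts for charges on floating conductors and for trapped charges, which move with the material. The electrostatic contribution to the mechanical potential energy is $-W$.

Displace the structure from its biased equilibrium by $\tau\mathbf u(\mathbf r)$. Derivatives at $\tau=V_J=0$ define the softening, the motional charge and the transducer capacitance:

$$S[\mathbf u]=\frac{\partial^2W}{\partial\tau^2},\qquad q[\mathbf u]=\frac{\partial^2W}{\partial\tau\,\partial V_J},\qquad C=\frac{\partial^2W}{\partial V_J^2}. \tag{2}$$

The island's total capacitance $C_\Sigma\ge C$ includes any fixed shunt. We write $\eta=C/C_\Sigma$ and $E_C=e^2/2C_\Sigma$.

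Let $K[\mathbf u]$ be the elastic stiffness. A mode with amplitude $X$ and effective mass $m$ has frequency $\omega$ given by $m\omega^2=K-S$. Setting $V_J=\hbar\dot\theta/2e$, keeping quadratic terms in $W$ and taking the Legendre transform gives

$$\hat H=4E_C\left(\hat n-n_\Sigma-\frac{q\hat X}{2e}\right)^2-E_J\cos\hat\theta+\frac{\hat P^2}{2m}+\frac12m\omega^2\hat X^2 . \tag{3}$$

The spectrum of the first two terms is periodic in $X$, so $\hat H$ is bounded below only if $\omega^2\ge0$. Stability therefore requires $K[\mathbf u]\ge S[\mathbf u]$ for every displacement.

The cross term in Eq. (3) is the interaction of Ref. [7], with $\hbar\lambda=-4E_Cq\,x_{zp}/e$ and $x_{zp}=\sqrt{\hbar/2m\omega}$. Hence

$$\lambda^2=\frac{4\eta E_C}{\hbar}\,\frac{\Omega_T^2}{\omega},\qquad \Omega_T^2\equiv\frac{q^2}{mC}. \tag{4}$$

For a given circuit and operating frequency, the task is to maximize $\Omega_T$.

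### 1.3 Challenges in Going Beyond Parallel Plates

Parallel plates with gap $d$ and bias $V$ have $|q|=CV/d$ and $S=CV^2/d^2$. If $\Omega$ is the unbiased frequency, then

$$\Omega_T^2=\Omega^2-\omega^2. \tag{5}$$

This is the relation underlying Ref. [8]. A series bias capacitor, as used in Ref. [3], raises the pull-in voltage. However, it multiplies $q^2/C$ and $S$ by the same factor, so Eq. (5) is unchanged.

The rule of thumb in Ref. [7] corresponds to $\omega=\Omega$ and

$$\Omega_T^2=\frac{8\beta}{27}\,\Omega^2, \tag{6}$$

where $\beta$ is a geometric factor equal to one for parallel plates. For a transmon of frequency $\omega_q$ with $E_C\le\hbar\omega_q/20$, the bound of Ref. [8] on the shift per phonon is

$$\chi<\frac{\Omega^3}{10\,\omega_q^2}. \tag{7}$$

Comb drives show that Eq. (5) is not universal. An ideal comb with overlap $L_o\gg d$ has no softening along its travel. Its coupling is small compared with its sideways softening, however: $q^2/C=(d/L_o)^2S_{\rm side}$. The open question is how much softening a given coupling must cause, and where that softening can be placed.

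## 2. Development of the Stability Limit

The answer comes in three stages. The first is an upper bound for all geometries. The second is a set of electrodes that saturate it. The third applies both to a flexural beam.

### 2.1 Stage I: A Sum Rule for Deformable Conductors

Call $f(\mathbf r)$ a *profile* if it is Lipschitz, has compact support, vanishes on fixed bodies and has zero gradient in dielectrics. The fields $f\mathbf e_x$, $f\mathbf e_y$ and $f\mathbf e_z$ are its three polarizations.

**Result 1.** *For every geometry, bias and profile,*

$$\sum_{i=x,y,z}S[f\mathbf e_i]\ \ge\ \frac1C\sum_{i=x,y,z}q[f\mathbf e_i]^2 . \tag{8}$$

*Proof.* Write $S_i=S[f\mathbf e_i]$, $q_i=q[f\mathbf e_i]$ and $\mathbf a=\nabla f$. For small $\tau$, the map $\mathbf r\mapsto\mathbf r+\tau f\mathbf e_i$ is invertible with Jacobian $1+\tau a_i$. Use it to pull Eq. (1) back to the undisplaced geometry. The constraints and $\mathcal Q$ are unchanged, while $|\nabla\phi|^2$ is replaced by

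$$(1+\tau a_i)|\nabla\phi|^2-2\tau(\partial_i\phi)(\mathbf a\cdot\nabla\phi)+\frac{\tau^2|\mathbf a|^2(\partial_i\phi)^2}{1+\tau a_i}. \tag{9}$$

The functional is quadratic and coercive, with coefficients analytic in $\tau$, so its minimizer can be expanded in $\tau$. Every term that depends on $\tau$ carries the permittivity $\epsilon_0$, because $\mathbf a=0$ in dielectrics.

Let $\mathbf g$ be the gradient of the equilibrium potential, which is zero inside conductors. Let $\mathcal V$ be the space of potential variations that preserve all prescribed voltages, including $V_J$. The second-order term of the expansion gives

$$S_i=\epsilon_0\int|\mathbf a|^2g_i^2+\min_{\varphi\in\mathcal V}J_i(\varphi), \tag{10}$$

where

$$J_i(\varphi)=\int\left(\epsilon|\nabla\varphi|^2+2\epsilon_0\,\mathbf b_i\cdot\nabla\varphi\right),\qquad \mathbf b_i=a_i\mathbf g-g_i\mathbf a-(\mathbf a\cdot\mathbf g)\,\mathbf e_i .$$

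Let $\psi$ be the potential produced by a unit junction voltage with all other sources off. It satisfies $\int\epsilon\nabla\psi\cdot\nabla\varphi=0$ for $\varphi\in\mathcal V$, and $\int\epsilon|\nabla\psi|^2=C$.

The charge $\partial W/\partial V_J$ is the derivative of the pulled-back functional at its minimizer, in the direction $\psi$. Differentiate it with respect to $\tau$. The change of the minimizer lies in $\mathcal V$ and drops out, leaving $q_i=\epsilon_0\int\mathbf b_i\cdot\nabla\psi$. Thus

$$J_i(\varphi+\alpha\psi)=J_i(\varphi)+\alpha^2C+2\alpha q_i .$$

Minimizing over $\alpha$ as well as $\varphi$ lowers the minimum by $q_i^2/C$. The minimum can only fall further if we replace $\epsilon$ by $\epsilon_0$ and allow every finite-energy function on $\mathbb R^3$. This last minimization projects $\mathbf b_i$ onto gradient fields. With tildes for Fourier transforms and $\boldsymbol\kappa=\mathbf k/|\mathbf k|$, it yields

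$$S_i-\frac{q_i^2}{C}\ \ge\ \epsilon_0\int|\mathbf a|^2g_i^2\,d^3r-\epsilon_0\int|\boldsymbol\kappa\cdot\tilde{\mathbf b}_i|^2\frac{d^3k}{(2\pi)^3}. \tag{11}$$

Now put $\mathbf h=\mathbf g\times\mathbf a$ and $\sigma=\mathbf a\cdot\mathbf g$. Then $\mathbf b_i=\mathbf e_i\times\mathbf h-\sigma\mathbf e_i$, so

$$\boldsymbol\kappa\cdot\tilde{\mathbf b}_i=\mathbf e_i\cdot(\tilde{\mathbf h}\times\boldsymbol\kappa-\tilde\sigma\boldsymbol\kappa).$$

The two vectors in parentheses are orthogonal, and therefore

$$\sum_i|\boldsymbol\kappa\cdot\tilde{\mathbf b}_i|^2\le|\tilde{\mathbf h}|^2+|\tilde\sigma|^2 .$$

By Plancherel's theorem, the right side integrates to $\int(|\mathbf h|^2+\sigma^2)=\int|\mathbf a|^2|\mathbf g|^2$. The sum over $i$ of the right side of Eq. (11) is thus nonnegative. ∎

No small-gap approximation enters the proof, and all fringing fields are included.

Suppose that the coupled mode is $f\mathbf e_x$, with frequency $\omega$, and define $\bar\Omega_i^2=K[f\mathbf e_i]/m$. Then $S_x=m(\bar\Omega_x^2-\omega^2)$. Stability requires $S_y\le m\bar\Omega_y^2$ and $S_z\le m\bar\Omega_z^2$. Equation (8) gives the replacement for Eq. (5):

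$$\boxed{\ \Omega_T^2\ \le\ \bar\Omega_x^2+\bar\Omega_y^2+\bar\Omega_z^2-\omega^2\ } \tag{12}$$

A bound for modes of mixed polarization follows too. Take a homogeneous isotropic conductor with density $\rho$, sound speeds $v_l$ and $v_t$, and prestress negligible compared with its elastic moduli. Then

$$K[f\mathbf e_i]=\rho\int\left[v_t^2|\nabla f|^2+(v_l^2-v_t^2)(\partial_if)^2\right].$$

The sum over $i$ is $\rho(v_l^2+2v_t^2)\int|\nabla f|^2$. Apply Eq. (8) and stability to each component $u_j$ of the mode, treated as a profile. Since $q[\mathbf u]=\sum_jq[u_j\mathbf e_j]$,

$$\Omega_T\le\sqrt{v_l^2+2v_t^2}\ \frac{\sum_j\|\nabla u_j\|}{\|\mathbf u\|}, \tag{13}$$

where the norms are $L^2$ norms over the body.

### 2.2 Stage II: Electrode Cells That Saturate the Sum Rule

A *cell* is a set of electrodes inside a fixed, grounded shield. Its moving conductors undergo a common translation $\boldsymbol\xi$. The cell is described by a capacitance $c$, a vector $\mathbf q$ and a symmetric matrix $\mathsf S$, with $q[\boldsymbol\xi]=\mathbf q\cdot\boldsymbol\xi$ and $S[\boldsymbol\xi]=\boldsymbol\xi\cdot\mathsf S\boldsymbol\xi$. Because of the shields, these quantities add exactly when cells are combined.

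Result 1 requires $\operatorname{tr}\mathsf S\ge|\mathbf q|^2/c$. There is no other restriction.

**Result 2.** *Any triple $(c,\mathbf q,\mathsf S)$ with $c>0$ and $\operatorname{tr}\mathsf S\ge|\mathbf q|^2/c$ can be approximated arbitrarily well by finitely many cells, each exerting zero static force.*

*Proof.* Two kinds of cell suffice.

*The bridge cell.* Take three conducting cylinders of radius $R$ and length $R$, coaxial along $x$ and separated by gaps $d$. Enclose them in a shield of radius $5R$. The middle cylinder moves and is wired to the island, and the outer two are fixed at potentials $\pm V$.

By symmetry the force vanishes, $\mathbf q$ lies along $x$ and $\mathsf S$ is diagonal. For $|\boldsymbol\xi|\le d/2$ and $d/R\to0$, the parallel-plate formula [16] gives

$$W=\frac{\epsilon_0\pi R^2}{2}\left[\frac{(V-V_J)^2}{d-\xi_x}+\frac{(V+V_J)^2}{d+\xi_x}\right]\bigl[1+o(1)\bigr]. \tag{14}$$

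We must check that this asymptotic formula can be differentiated. Choose $f=1$ on the middle cylinder, falling linearly to zero over a distance $d$. As in Eq. (9), the pulled-back energy density has coefficient matrix

$$\mathsf A=(1+\boldsymbol\xi\cdot\mathbf a)\mathsf I-\boldsymbol\xi\mathbf a^T-\mathbf a\boldsymbol\xi^T+\frac{|\mathbf a|^2\boldsymbol\xi\boldsymbol\xi^T}{1+\boldsymbol\xi\cdot\mathbf a}.$$

For complex $\boldsymbol\xi$ with $|\boldsymbol\xi|<d/10$, one has $\|\mathsf A-\mathsf I\|<1/2$. The Neumann series for the stationary point then converges, so $W$ is holomorphic and $|W(\boldsymbol\xi)|\le2W(0)$.

The functions $Wd/\epsilon_0R^2$ of $\boldsymbol\xi/d$ are thus uniformly bounded and converge at real points. By Vitali's theorem their derivatives converge as well. Derivatives in $V_J$ converge because $W$ is quadratic in $V_J$. To leading order,

$$c=\frac{2\epsilon_0\pi R^2}{d},\qquad \mathbf q=-\frac{cV}{d}\,\mathbf e_x,\qquad \mathsf S=\frac{\mathbf q\mathbf q^T}{c}. \tag{15}$$

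The size, bias and orientation of the cell can be chosen to give any $c$ and $\mathbf q$.

*The quadrupole cell.* Place a moving sphere of radius $r_0$ at the origin, at potential $V_1$. Place two fixed spheres of the same radius at $\pm R\mathbf n$, at potential $V_2$, where $\mathbf n$ is a unit vector. Center the shield on the origin. None of these conductors is connected to the island, and the force again vanishes by symmetry.

Let $r_0/R\to0$ with $Q_k=4\pi\epsilon_0r_0V_k$ held fixed, and let the shield radius grow compared with $R$. The image-charge series [16] is analytic in $\boldsymbol\xi$ near the origin. Up to a constant, $-W$ tends to the Coulomb energy of three point charges. Hence

$$\mathsf S\to-\frac{Q_1Q_2}{2\pi\epsilon_0R^3}\left(3\mathbf n\mathbf n^T-\mathsf I\right). \tag{16}$$

The prefactor can have any sign and magnitude. A traceless symmetric matrix with eigenvalues $t_i$ and axes $\mathbf n_i$ equals $\sum_i(t_i/3)(3\mathbf n_i\mathbf n_i^T-\mathsf I)$. Three quadrupole cells therefore produce any such matrix.

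*Assembly.* Use one bridge cell to supply $c$ and $\mathbf q$. The remaining softening, $\mathsf S-\mathbf q\mathbf q^T/c$, is a traceless matrix plus a nonnegative multiple of $\mathsf I$. Quadrupole cells supply the first part. Three orthogonal bridge cells with grounded middle cylinders supply the second. ∎

The bridge cell produces coupling with the least softening that Eq. (8) allows. The quadrupole cells then move that softening to any chosen direction without increasing its trace.

### 2.3 Stage III: Flexural Nanoresonator Integrated with Cells and a Transmon

Consider a uniform beam along $z$, with mass $\mu$ per unit length and axially fixed ends. We use Euler–Bernoulli theory, with tension if present, for the transverse polarizations and rod theory for the longitudinal one. As in Ref. [7], the electrostatics is taken to follow the displacement of the neutral axis.

Let $\Omega_x,\Omega_y,\Omega_z$ be the lowest unbiased frequencies of the three polarizations. Let $U(z)>0$ be the fundamental mode along $x$, so that $m=\mu\int U^2dz$.

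**Result 3.** *Choose $C>0$ and any positive frequencies $\omega_x,\omega_y,\omega_z$ such that*

$$\Omega_*^2\equiv\sum_i(\Omega_i^2-\omega_i^2)>0 .$$

*There is a sequence of stable, statically biased devices whose capacitance tends to $C$, whose lowest frequencies tend to the $\omega_i$, whose coupled mode tends to $U\mathbf e_x$, and for which $\Omega_T\to\Omega_*$.*

*Proof.* Attach a group of cells at each point $z_j=(j-\tfrac12)L/N$, for $j=1,\dots,N$. Put $U_j=U(z_j)$ and $\Delta=\mu L/N$, and choose

$$c_j=\frac{CU_j^2}{\sum_kU_k^2},\qquad \mathbf q_j=\Omega_*\sqrt{c_j\Delta}\;\mathbf e_x,\qquad \mathsf S_j=\Delta\operatorname{diag}(\Omega_i^2-\omega_i^2). \tag{17}$$

Since $\operatorname{tr}\mathsf S_j=|\mathbf q_j|^2/c_j$, Result 2 realizes these values with arbitrarily small relative error. All the cells lie along coordinate axes, so the polarizations do not mix. They exert no force, so the straight beam remains an equilibrium.

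The total softening $\sum_j\mathbf u(z_j)\cdot\mathsf S_j\mathbf u(z_j)$ is a Riemann sum for

$$\mu\sum_i(\Omega_i^2-\omega_i^2)\int u_i^2\,dz .$$

For each component, the quadrature error obeys

$$\left|\frac LN\sum_ju_i(z_j)^2-\int u_i^2\,dz\right|\le\frac{2L}{N}\,\|u_i\|\,\|u_i'\| .$$

This is at most $O(1/N)$ times $K[\mathbf u]$, uniformly in $\mathbf u$. The eigenvalues therefore converge to those of the limiting problem. The simple fundamental modes converge in the energy norm, and hence uniformly.

In the limit, every squared frequency of polarization $i$ is shifted by the same constant, and the mode shapes are unchanged. The lowest frequency is $\omega_i>0$, so the device is stable for large $N$. Finally,

$$q[U\mathbf e_x]=\Omega_*\Bigl(C\Delta\sum_jU_j^2\Bigr)^{1/2}\to\Omega_*\sqrt{Cm}. \qquad ∎$$

The cells themselves can be made negligible as mechanical objects. At fixed $d/R$, a bridge cell has size proportional to $c_j=O(1/N)$, and for small $d/R$ it fits within the spacing $L/N$. A quadrupole cell can be shrunk freely by rescaling its voltages. The added mass and the effect of cell rotation thus vanish as $N\to\infty$.

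The operating point can be reached by raising all voltages together. At a fraction $s$ of the final bias, the stiffness is $(1-s^2)K+s^2(K-S)$, which is positive. Also, $q_j\propto U_j$, so by orthogonality no other beam mode couples to the qubit in the limit.

**Optimality.** Letting $\omega_y,\omega_z\to0$ with $\omega_x=\omega$ gives

$$\Omega_T^2\to\Omega_x^2+\Omega_y^2+\Omega_z^2-\omega^2. \tag{18}$$

For pinned ends with any tension, and for a string, all three polarizations have the profile $\sin(\pi z/L)$. Then $\bar\Omega_i=\Omega_i$, and Eq. (18) equals the upper bound (12). No electrode geometry does better for this mode shape.

For clamped ends and pure bending, let $v=\sqrt{Y/\rho}$, where $Y$ is Young's modulus. A rectangular beam of width $w$ has

$$\Omega_x=6.459\,\frac{vw}{L^2},\qquad \Omega_z=\frac{\pi v}{L},\qquad \bar\Omega_z^2=v^2\frac{\int U'^2}{\int U^2}=12.30\,\frac{v^2}{L^2}. \tag{19}$$

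The transverse quantities satisfy $\bar\Omega_x=\Omega_x$ and $\bar\Omega_y=\Omega_y$. For $\omega\le\Omega_x$, the construction therefore reaches at least $\pi/\sqrt{12.30}>0.89$ of the largest $\lambda$ that Eq. (12) allows.

Electrodes that also sense the rotation of the cross section cannot change the scaling. To leading order in $w/L$, the full displacement field is $(U,0,-xU')$. For Poisson ratio $1/3$, Eq. (13) then gives $\Omega_T\le10.6\,v/L$, which is within a factor 3.4 of the attained value $\pi v/L$.

**Comparison with the known limits.** For the same clamped beam, capacitance, qubit and operating frequency, Eq. (18) exceeds the parallel-plate coupling of Eq. (5) by at least

$$\frac{\Omega_z}{\Omega_x}=0.486\,\frac Lw . \tag{20}$$

It exceeds the rule of thumb (6), with $\beta=1$, by $0.89\,L/w$. For a slender beam operated without any softening of the coupled mode ($\omega=\Omega_x$), Eq. (4) gives

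$$|\lambda|\to2.47\sqrt{\frac{\eta E_Cv}{\hbar w}} . \tag{21}$$

At fixed $E_C$ and with $C\propto L$, this grows as $L^{1/2}$, whereas the estimate of Ref. [7] falls as $L^{-1/2}$. Stability therefore does not cancel the advantage of a long beam.

Now take a transmon with $\omega$ and $\sqrt\eta\,\Omega_T$ much smaller than $\omega_q$. The motional current $q\dot X$ flows through the junction inductance $L_J=1/\omega_q^2C_\Sigma$. The junction's share of the mode energy is $p_J=L_Jq^2/m=\eta\Omega_T^2/\omega_q^2$. To first order in the anharmonicity, the shift per phonon has magnitude $\chi=\hbar\omega\omega_qp_J/4E_J$ [17]. With $\hbar^2\omega_q^2=8E_JE_C$,

$$\chi=\frac{2E_C}{\hbar}\,\frac{\eta\,\omega\,\Omega_T^2}{\omega_q^3}. \tag{22}$$

Set $E_C=\hbar\omega_q/20$ and $\eta\to1$, the most favorable case in Ref. [8], and take $\omega=\Omega_x$. Equation (22) then exceeds the bound (7) by at least

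$$\frac{\Omega_z^2}{\Omega_x^2}=0.236\left(\frac Lw\right)^2 . \tag{23}$$

Gely and Steele deduced that a 30 kHz shift of a 6 GHz transmon requires a mechanical frequency above 220 MHz. An aluminum beam ($v=5.1$ km/s) with $L=4\ \mu$m and $w=100$ nm has $\Omega_x/2\pi=33$ MHz. For this beam, Eq. (7) allows about 0.1 kHz, while Eqs. (18) and (22) give 37 kHz. Their frequency floor is correct for parallel plates, but stability alone does not impose it.

**Field strength and tolerance.** The gain requires larger electric fields. If Eq. (17) is used with equal capacitances $c_j=C/N$, every bridge has the same gap field,

$$E=\Omega_*\sqrt{\mu L/C}.$$

The coupling is then reduced by the ratio of the mean of $U$ to its root mean square, which is 0.83 for clamped ends.

As an illustration, take an aluminum beam 20 μm long with a 100 nm square cross section, so that $\Omega_x/2\pi=1.3$ MHz. Let $C=0.5$ fF and $E_C/h=250$ MHz. Equation (6) gives $|\lambda|/2\pi=1.6$ MHz. At the gap field of $10^8$ V/m quoted in Ref. [7], the present construction gives 28 MHz, with the mode frequency unchanged.

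The quadrupole cells must cancel the bridge softening to a relative accuracy better than $\omega^2/\Omega_*^2$, or 0.7% in this example. These figures evaluate the formulas above with the mass of the cells neglected. They do not constitute a fabrication design.

## 3. Conclusions

Electrostatic coupling must soften a mechanical structure, but the softening need not fall on the mode that is coupled. Equation (8) gives the least total softening for conductors of any shape, and Result 2 shows that it can be placed along any direction. The largest stable coupling of a flexural mode is consequently set by its longitudinal stiffness. The parallel-plate limits are exceeded by factors that grow without bound with the aspect ratio.

These results concern linear stability in continuum electrostatics. They exclude piezoelectric and deforming dielectric materials. They also omit Casimir forces, dielectric breakdown and charge noise, and the saturating cells assume ideal leads and supports. The next problem is to find a planar layout that captures a useful part of the gain at a fixed gap and a fixed maximum field.
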